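\documentclass[english]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\Var}{\mathbf{Var}_{/k}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\mc}{\mathcal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\begin{document}

\title{Multiplicative Derived Motivic Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the compactly supported Euler characteristic lifts to a map of $E_\infty$-rings, invariant under universal homeomorphisms, from Campbell's spectrum $K(\Var)$ to $A(\ast)$ or to $K(\Q)$. The first lift exists exactly in characteristic $0$, and the second exactly in characteristic different from $2$. We also prove, for every field, Campbell's conjecture that there are $E_\infty$-maps to $K(K(\Sph))$ and $K(K(k))$. Finally, an integer-valued motivic measure with $|\mu(\A^1)|\geq 2$ has an $E_\infty$-lift to one of these targets if and only if it counts points over a finite field.
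\end{abstract}

\maketitle

\section{Introduction}

Two motivic measures on the Grothendieck ring $K_0(\Var)$ are older than the ring itself. One is the compactly supported Euler characteristic $\chi$, defined over any field by \'etale cohomology. The other, for $k$ finite, is $X\mapsto \#X(k')$ with $k'/k$ a finite extension; we call this a \textbf{counting measure}. Both are ring homomorphisms to $\Z$.

Zakharevich \cite{zakharevich} and Campbell \cite{campbell} realized $K_0(\Var)$ as $\pi_0$ of a spectrum $K(\Var)$. Campbell's construction rests on an additivity theorem and yields an $E_\infty$-ring, and its purpose is to make it possible to lift measures to maps of spectra. He lifts point counting to the sphere spectrum $\Sph$, and for $k=\mathbf{C}$ he lifts $\chi$ to Waldhausen's $A(\ast)$ and to $K(\Q)$ \cite[Thm.~1.5]{campbell}. He conjectures that there is an $E_\infty$-map from $K(\Var)$ to $K(K(\Sph))$ or $K(K(k))$ \cite[Conj.~1.6]{campbell}.

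Later work reaches other fields by changing the target. Campbell, Wolfson and Zakharevich \cite{cwz} map to the $K$-theory of $\ell$-adic Galois representations. Braunling, Groechenig and Nanavaty \cite{bgn} and Lieber \cite{lieber} map to the $K$-theory of motives, and related targets appear in \cite{alameddin,ckmz,rondigs}. The original targets are harder to reach in positive characteristic, where there is no Betti realization: by Serre's example of a supersingular elliptic curve, there is not even a Weil cohomology with rational coefficients over $\overline{\F}_p$.

In this paper we keep Campbell's targets, allow every field, and ask for maps of $E_\infty$-rings. Applying $K$-theory to $\Sph\to K(\Sph)\to K(k)\to\Z\to\Q$ arranges the targets in a chain
\begin{equation}\label{chain}
\Sph\to A(\ast)=K(\Sph)\to K(K(\Sph))\to K(K(k))\to K(\Z)\to K(\Q)
\end{equation}
of $E_\infty$-rings, all with $\pi_0=\Z$. We call the first three \textbf{spherical} and the last three \textbf{linear}. A \textbf{lift} of a measure $\mu$ is a map inducing $\mu$ on $\pi_0$. It is \textbf{radicially invariant} if it identifies universally homeomorphic varieties, also in the presence of a finite group action (Defn.~\ref{invariant}). This is automatic in characteristic $0$, and it holds for point counting and for \'etale cohomology.

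\begin{thm}\label{euler}
Let $k$ be any field and let $R$ be one of the rings in \eqref{chain}.
\begin{enumerate}
\item If $R$ is spherical, $\chi$ lifts to a radicially invariant $E_\infty$-map $K(\Var)\to R$ if and only if $\operatorname{char}k=0$.
\item If $R$ is linear, $\chi$ lifts to a radicially invariant $E_\infty$-map $K(\Var)\to R$ if and only if $\operatorname{char}k\neq 2$.
\end{enumerate}
\end{thm}

Thus Serre's obstruction to rational coefficients disappears in $K$-theory in odd characteristic, and persists in characteristic $2$. A different measure has a lift in all cases.

\begin{thm}\label{conjecture}
For every field $k$ there is a radicially invariant $E_\infty$-map $K(\Var)\to\Sph$ sending $[\A^1]$ to $0$. In particular, both forms of \cite[Conj.~1.6]{campbell} hold.
\end{thm}

Our last theorem is a converse to Campbell's construction of the point-counting map. Its second part contains the negative half of Thm.~\ref{euler}.

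\begin{thm}\label{rigidity}
Let $\mu:K_0(\Var)\to\Z$ be a ring homomorphism, let $q=\mu(\A^1)$, and let $R$ be one of the rings in \eqref{chain}.
\begin{enumerate}
\item Suppose that $|q|\geq2$, or that $q=-1$ and $\operatorname{char}k>0$. Then $\mu$ has an $E_\infty$-lift to $R$ if and only if $k$ is finite and $\mu$ is a counting measure.
\item Suppose that $q=1$ and $\operatorname{char}k=p>0$. If $R$ is spherical or $p=2$, then $\mu$ has no radicially invariant lift to $R$, even as a map of homotopy ring spectra.
\end{enumerate}
\end{thm}

In particular, over an infinite field of positive characteristic every radicially invariant $E_\infty$-map to $\Sph$ kills $[\A^1]$, as the one in Thm.~\ref{conjecture} does. The closest earlier result is the theorem of Ellenberg and Larsen \cite{ellenberg_larsen} that a real-valued measure which is nonnegative on varieties is a counting measure. Here congruences coming from group actions take the place of positivity.

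\begin{rmk}
Radicial invariance is a hypothesis only in Thm.~\ref{rigidity}(2), and hence in the negative half of Thm.~\ref{euler}. We do not know whether it can be removed there. Also, our maps are not induced by $X\mapsto K'(X)$, which is the route proposed in \cite[\S6]{campbell}. For the target $K(K(\Sph))$ that route is closed by Prop.~\ref{notcompact}.
\end{rmk}

\section{Categorical Preliminaries}

This section sets up one tool for constructing maps and one for obstructing them. A variety is a separated scheme of finite type over $k$, and algebraic $K$-theory is connective. The topological Dennis trace $K(\Sph)\to\Sph$ is an $E_\infty$-map \cite{bgt}. It gives $E_\infty$-maps $K(K(\Sph))\to K(\Sph)\to\Sph$, so a measure lifts to one spherical target exactly when it lifts to all three.

\subsection{Realizations}

As in \cite[\S5]{ckmz}, let $\mc V_k$ be the category of varieties in which a morphism $X\to Y$ is an open subscheme $U\subset X$ together with a proper map $U\to Y$. It is symmetric monoidal under the product of varieties, and $\emptyset$ is a zero object. A closed subscheme $Z\subset X$ gives morphisms $Z\to X\to X-Z$ with zero composite.

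\begin{defn}
Let $\mc D$ be a small stable symmetric monoidal $\infty$-category with biexact tensor product. A \textbf{realization} is a symmetric monoidal functor $F:\mc V_k\to\mc D$ with $F(\emptyset)=0$ which takes each $Z\to X\to X-Z$ to a cofiber sequence.
\end{defn}

The following is the multiplicative form of \cite[Prop.~5.3]{campbell}.

\begin{prop}\label{machine}
A realization induces an $E_\infty$-map $K(\Var)\to K(\mc D)$ extending the map given by $F$ on maximal subgroupoids.
\end{prop}

\begin{proof}
The $n$th space of $K(\Var)$ is the $n$-fold $\widetilde S_\bullet$-construction. A multisimplex is a variety with $n$ finite closed filtrations $Z^1_\bullet,\dots,Z^n_\bullet$, together with models for the varieties $\bigcap_a(Z^a_{j_a}-Z^a_{i_a})$. Every square in this diagram made of closed and open immersions is cartesian. Reversing the open immersions therefore gives a functor
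\[
\operatorname{Ar}[m_1]\times\dots\times\operatorname{Ar}[m_n]\to\mc V_k.
\]
Its composite with $F$ is a multisimplex of Waldhausen's $S^{(n)}_\bullet\mc D$.

On both sides the $E_\infty$-structure is given by the external product of diagrams, with the coherences of the symmetric monoidal structure, and the structure maps of the spectrum are given by external product with the unit; see \cite[\S4.2]{campbell}, \cite[\S6]{geisser_hesselholt} and \cite{bgt}. Composition with a symmetric monoidal functor commutes coherently with external products.
\end{proof}

\subsection{Equivariant Classes}

For a finite group $G$ and a spectrum $R$ write $R^0(BG)=\pi_0\Map(BG,\Omega^\infty R)$. A $G$-variety $X$ is a functor from $G$ to the groupoid $i\Var$ of varieties, and so has a class $[X]\in K(\Var)^0(BG)$.

\begin{lem}\label{classes}
These classes are natural in $G$ and have the following properties.
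\begin{enumerate}
\item $[X]=[Z]+[X-Z]$ for every $G$-stable closed $Z\subset X$.
\item $[X\times Y]=[X][Y]$.
\item The class of a finite $G$-set, viewed as a constant variety, is the image of its class in $\Sph^0(BG)$ under the unit.
\item The class of the $\Sigma_m$-variety $X^m$ is the $m$th total power of $[X]\in K_0(\Var)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), apply the additivity theorem \cite[Thm.~1.1]{campbell} to the functor from $G$ to subtraction sequences. The map $\Sigma^\infty_+|i\Var|\to K(\Var)$ is $E_\infty$ by construction, which gives (2) and (4). Part (3) is the description of the unit in \cite[\S5.1]{campbell}.
\end{proof}

\begin{defn}\label{invariant}
A map $f:K(\Var)\to R$ is \textbf{radicially invariant} if $f[X']=f[X]$ in $R^0(BG)$ for every finite group $G$ and every $G$-equivariant universal homeomorphism $X'\to X$.
\end{defn}

This property survives composition with any map $R\to R'$. It holds for the map induced by a realization which inverts universal homeomorphisms. In characteristic $0$ it follows from Lem.~\ref{classes}(1), since a universal homeomorphism is then an isomorphism on the reduced strata of a $G$-stable stratification.

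\section{Maps out of $K(\Var)$}

We first lift $\chi$ one prime at a time and glue the results. We then turn to Thm.~\ref{conjecture}. Write $\mathbf{Sp}^\omega$ for the $\infty$-category of finite spectra.

\subsection{Point Counting}\label{counting}

For finite fields $k\subset k'$, the functor $X\mapsto\Sigma^\infty X(k')_+$ is a realization in $\mathbf{Sp}^\omega$. So counting measures have $E_\infty$-lifts to $K(\Sph)$, and hence to every ring in \eqref{chain}. Away from the characteristic, $\chi$ is a limit of point counts. We take this limit by an ultraproduct, as one does when counting modulo $n$ in pseudofinite fields \cite{johnson}.

\begin{prop}\label{awayfromp}
If the prime $\ell$ is invertible in $k$, then $\chi$ lifts to a radicially invariant $E_\infty$-map $K(\Var)\to\Sph^\wedge_\ell$.
\end{prop}

\begin{proof}
Let $I$ be the set of homomorphisms $i:A_i\to\kappa_i$ from a finitely generated subring of $k$ to a finite field, with one field chosen of each order. Let $A\subset k$ be a finitely generated subring, $\mc X$ a finite set of separated $A$-schemes of finite type, and $n\geq1$. Put
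\[
I(A,\mc X,n)=\{i : A\subset A_i,\ \#X(\kappa_i)\equiv\chi(X_k)\bmod\ell^n\text{ for all }X\in\mc X\}.
\]
This set is nonempty. Indeed, by constructibility we may invert a nonzero element of $A$ so that $\ell$ is a unit and all geometric fibers of each $X\in\mc X$ have Euler characteristic $\chi(X_k)$. Choose a closed point. Its Frobenius acts on the compactly supported $\ell$-adic cohomology of the fibers through a profinite group, so its $m!$-th power tends to the identity. By the trace formula, the extension of degree $m!$ of the residue field works for large $m$.

The intersection of two such sets contains a third, so some ultrafilter $\mc U$ on $I$ contains them all. Any finite diagram in $\mc V_k$ has a model over some $A$, unique after enlarging $A$, and subtraction sequences and universal homeomorphisms descend to such models \cite[\S8]{ega}. Thus $X\mapsto(\Sigma^\infty X(\kappa_i)_+)_i$ is a realization in $\colim_{I'\in\mc U}\prod_{I'}\mathbf{Sp}^\omega$ which inverts universal homeomorphisms. As $K$-theory commutes with filtered colimits, we get $E_\infty$-maps
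\[
K(\Var)\to\colim_{I'\in\mc U}\prod_{I'}K(\Sph)\to\colim_{I'\in\mc U}\prod_{I'}\Sph=:\Sph^{\mc U}.
\]
The homotopy groups of $\Sph/\ell$ are finite, so they agree with their ultrapowers. Hence $\Sph\to\Sph^{\mc U}$ is an equivalence after $\ell$-completion. The resulting $E_\infty$-map $\Sph^{\mc U}\to\Sph^\wedge_\ell$ is, on $\pi_0$, the $\ell$-adic limit along $\mc U$. By the choice of $\mc U$, the composite lifts $\chi$.
\end{proof}

\subsection{The Euler Characteristic}

At the characteristic itself we use \'etale cohomology with coefficients in an auxiliary finite field. The sheaves in the next proof follow \cite{alameddin} and \cite[\S5]{ckmz}.

\begin{lem}\label{etale}
If the prime $r$ is invertible in $k$, then $\chi$ lifts to a radicially invariant $E_\infty$-map $K(\Var)\to K(\F_r)$.
\end{lem}

\begin{proof}
By base change we may take $k$ algebraically closed. Give the category of proper varieties the topology whose covers are the finite jointly surjective families. Let $X^\dagger$ be the pointed sheaf associated with $P\mapsto\operatorname{Hom}_{\mc V_k}(P,X)$. The diagonals of the $P$ make $X\mapsto X^\dagger$ lax symmetric monoidal for the smash product.

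Let $\overline X$ be a compactification of $X$ with boundary $D$. We claim that the map of sheaves $\overline X/D\to X^\dagger$ is an isomorphism. Locally $P$ is integral. Two maps $P\to\overline X$ which induce the same nonzero morphism to $X$ in $\mc V_k$ agree on a dense open set, so are equal, and a map inducing the zero morphism factors through $D$. Conversely, let $U\subset P$ be nonempty and $U\to X$ proper. The closure of its graph covers $P$ and maps to $\overline X$, and the preimage of $X$ is exactly $U$. This proves the claim. It follows that $X\mapsto X^\dagger$ takes subtraction sequences to cofiber sequences.

By proper cohomological descent, $P\mapsto R\Gamma(P_{\text{\'et}},\F_r)$ is a sheaf of $E_\infty$-algebras. The reduced cohomology of $X^\dagger$ with these coefficients is therefore lax symmetric monoidal in $X$, and by the claim it is $R\Gamma_c(X,\F_r)$. This complex is perfect, satisfies the K\"unneth formula and is invariant under universal homeomorphisms \cite{sga4}. Its dual is a realization, and Prop.~\ref{machine} applies.
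\end{proof}

Let $p$ be an odd prime, let $L_{K(1)}$ be localization at the first Morava $K$-theory at $p$, and let $j=\tau_{\geq0}L_{K(1)}\Sph$. This is an $E_\infty$-ring with $\pi_0j=\Z_p$ and $\pi_1j=0$, whose higher homotopy groups are finite $p$-groups. We need two known results.

\begin{thm}[{\cite{quillen}, \cite[Ch.~VIII]{may}}]\label{imagej}
If the prime $r$ generates $(\Z/p^2)^\times$, then the unit induces an equivalence $L_{K(1)}\Sph\simeq L_{K(1)}K(\F_r)$.
\end{thm}

\begin{thm}[{Quillen--Lichtenbaum for $\Z$; \cite{voevodsky}, see \cite{blumberg_mandell}}]\label{ql}
The map $K(\Z)^\wedge_p\to L_{K(1)}K(\Z)$ is an isomorphism on $\pi_n$ for $n\geq2$.
\end{thm}

\begin{defn}
Suppose $\operatorname{char}k\neq2$. Put $P_\ell=\Sph^\wedge_\ell$ for primes $\ell\neq\operatorname{char}k$, and $P_p=j$ if $\operatorname{char}k=p>0$. Let $J$ be the pullback of $E_\infty$-rings
\[
J=\Z\times_{\widehat\Z}\prod_\ell P_\ell,
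\]
where the product maps to $\widehat\Z$ by truncation.
\end{defn}

Then $\pi_0J=\Z$, and $\pi_nJ=\prod_\ell\pi_nP_\ell$ for $n\neq0$. In characteristic $0$ we have $J\simeq\Sph$. In characteristic $p$, the unit $\Sph\to J$ becomes an equivalence after inverting $p$, and also after applying $\tau_{\leq1}$.

\begin{lem}\label{Jmap}
If $\operatorname{char}k=p$ is odd, there is an $E_\infty$-map $J\to K(K(\F_p))$.
\end{lem}

\begin{proof}
Put $B=K(\Z)^\wedge_p$ and $L=\tau_{\geq0}L_{K(1)}K(\Z)$. By Thm.~\ref{ql},
\[
B\simeq L\times_{\tau_{\leq1}L}\tau_{\leq1}B.
\]
Since $\tau_{\leq1}J\simeq\tau_{\leq1}\Sph$, the spaces of $E_\infty$-maps from $J$ to $\tau_{\leq1}L$ and to $\tau_{\leq1}B$ are contractible. So the composite $J\to j\to L$, whose second map is induced by the unit of $K(\Z)$, lifts to $B$.

Put $R=K(K(\F_p))$. The groups $K_n(\F_p)$, $n>0$, are finite of order prime to $p$ \cite{quillen}. Hence the fiber of $BGL(K(\F_p))\to BGL(\Z)$ is simply connected and its homotopy groups are torsion prime to $p$. This map is thus an isomorphism on mod $p$ homology. Taking plus constructions, and noting that both $K_0$ groups are $\Z$, we find that $R\to K(\Z)$ induces $R^\wedge_p\simeq B$.

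Finally, $R$ is the pullback of $R[1/p]\to R^\wedge_p[1/p]\leftarrow R^\wedge_p$. Since $J[1/p]\simeq\Sph[1/p]$, the spaces of $E_\infty$-maps from $J$ to the first two rings are contractible. So $J\to R^\wedge_p$ lifts to $R$.
\end{proof}

\begin{proof}[Proof of existence in Thm.~\ref{euler}]
Suppose $\operatorname{char}k\neq 2$. For each prime $\ell$ there is a radicially invariant $E_\infty$-lift of $\chi$ to $P_\ell$. For $\ell\neq\operatorname{char}k$ this is Prop.~\ref{awayfromp}. For $\ell=p=\operatorname{char}k$, choose $r$ as in Thm.~\ref{imagej} by Dirichlet's theorem. Lem.~\ref{etale} gives
\[
K(\Var)\to K(\F_r)\to L_{K(1)}K(\F_r)\simeq L_{K(1)}\Sph,
\]
which factors through $j$ because the source is connective.

An $E_\infty$-map from a connective ring to a discrete ring is the same as a homomorphism on $\pi_0$. Since $\chi$ takes values in $\Z\subset\widehat\Z$, these maps glue to an $E_\infty$-map $K(\Var)\to J$. It is radicially invariant, because $H^{-1}(BG;\widehat\Z)=0$ and so $J^0(BG)$ injects into $\Z\times\prod_\ell P_\ell^0(BG)$. In characteristic $0$ we have reached $\Sph$. In odd characteristic we continue by $J\to K(K(\F_p))\to K(K(k))$. Composing along \eqref{chain} gives the other targets.
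\end{proof}

\begin{rmk}
Gluing only the maps of Prop.~\ref{awayfromp} lifts $\chi$ to $\Sph[1/p]$ in every characteristic $p$. The obstructions in Thm.~\ref{euler} thus live entirely at $p$.
\end{rmk}

\subsection{A Map to the Sphere over Any Field}

For Thm.~\ref{conjecture} we may assume, by base change, that $k$ is algebraically closed. We imitate Campbell's map to $A(\ast)$, with the complex points of $X$ replaced by its Berkovich space $X^\an$ for the trivial absolute value on $k$ \cite[\S3.5]{berkovich}. A point of $X^\an$ is a point of $X$ with an absolute value on its residue field which is trivial on $k$. The space $X^\an$ is locally compact Hausdorff. Open immersions, closed immersions and proper maps induce open embeddings, closed embeddings and proper maps. In particular universal homeomorphisms induce homeomorphisms.

The contraction below is a case of those of Berkovich \cite{berkovich_contractible} and Thuillier \cite{thuillier}. We give it in a form which is visibly equivariant.

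\begin{lem}\label{contractible}
Let a finite group $G$ act on a smooth connected projective variety $Y$. Then $(Y/G)^\an$ is contractible.
\end{lem}

\begin{proof}
We have $(Y/G)^\an=Y^\an/G$, since the extensions of an absolute value to a finite normal field extension are conjugate. So it suffices to contract $Y^\an$ equivariantly.

For a nonempty affine open $\Spec A\subset Y$, let $M(A)\subset Y^\an$ be the compact set of multiplicative seminorms on $A$ bounded by $1$. As $Y$ is proper, finitely many of these cover $Y^\an$. For $h\in A$, let $I_n(h)$ be the ideal generated by the images of $h$ under differential operators of order at most $n$. For $y\in M(A)$ and $t\in[0,1]$ put
\[
|h|_{y,t}=\max_{n\geq0}\ t^n\max_{a\in I_n(h)}|a|_y.
\]
The inner maximum may be taken over a finite set of generators. If $h\neq0$, its Taylor series at each closed point is nonzero, so $I_n(h)=A$ for large $n$. Thus $|h|_{y,t}$ is continuous in $(y,t)$, equals $|h|_y$ at $t=0$, and equals $1$ at $t=1$.

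The formula is compatible with shrinking $\Spec A$ and with automorphisms of $Y$. In \'etale coordinates it reads $\max_\alpha t^{|\alpha|}|\partial_\alpha h|_y$, where the $\partial_\alpha$ are the divided partial derivatives. For $t<1$ this is a Gauss norm of the Taylor series of $h$, so it is a multiplicative seminorm. We obtain an equivariant contraction of $Y^\an$ to the trivial absolute value on $k(Y)$.
\end{proof}

\begin{lem}\label{devissage}
Let a class of varieties contain $\emptyset$ and all $Y/G$ as above. Suppose that membership is invariant under universal homeomorphisms, and that the class contains each of $Z$, $X$, $X-Z$ as soon as it contains the other two. Then it contains all varieties.
\end{lem}

\begin{proof}
We induct on dimension, and may take $X$ integral. By de Jong \cite[Thm.~7.3]{dejong} there is a $Y/G$ whose function field is a finite purely inseparable extension of $k(X)$. Some dense open subset of $Y/G$ then maps by a universal homeomorphism onto a dense open subset of $X$. Both complements have smaller dimension.
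\end{proof}

\begin{proof}[Proof of Thm.~\ref{conjecture}]
For a pointed compact Hausdorff space $C$, let $D(C)$ be the orthogonal spectrum $n\mapsto\Map_*(C,S^n)$. This contravariant functor is lax symmetric monoidal and homotopy invariant. For a closed pointed subspace $C'\subset C$, restriction of maps to a sphere is a Serre fibration, by Borsuk's homotopy extension theorem. So $D(C/C')\to D(C)\to D(C')$ is a fiber sequence.

Let $F(X)$ be the value of $D$ on the one-point compactification of $X^\an$. This is a functor on $\mc V_k^{\mathrm{op}}$ which inverts universal homeomorphisms and takes subtraction sequences to fiber sequences. The maps $(X\times X')^\an\to X^\an\times (X')^\an$ are proper, as one sees by compactifying $X$ and $X'$. They make $F$ lax symmetric monoidal.

By Lem.~\ref{contractible}, the map $\Sph=F(\Spec k)\to F(Y/G)$ is an equivalence. By Lem.~\ref{devissage}, every $F(X)$ is then a finite spectrum. Varieties of the form $Y/G$ are closed under products, so
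\[
F(X)\wedge F(X')\to F(X\times X')
\]
is an equivalence when $X$ and $X'$ have this form. Applying Lem.~\ref{devissage} in each variable in turn, it is always an equivalence. The Spanier--Whitehead dual of $F$ is therefore a realization, and gives $K(\Var)\to K(\Sph)\to\Sph$. This map sends $[\mathbf P^1]$ to $1$, and so $[\A^1]$ to $0$.
\end{proof}

\begin{rmk}
For $k\subset\mathbf R$ one can use $X(\mathbf R)$ in place of $X^\an$. Finiteness and the product formula then reduce to affine $X$, where the one-point compactification is a finite complex. The resulting map sends $[\A^1]$ to $-1$. By Thm.~\ref{rigidity}(1), as $k$ varies, the values of $E_\infty$-maps $K(\Var)\to\Sph$ on $[\A^1]$ are therefore exactly $0$, $\pm1$ and the prime powers.
\end{rmk}

\section{Obstructions}

This section proves Thm.~\ref{rigidity}. A lift of $\mu$ assigns to each variety with an action of an $\ell$-group a virtual representation or a virtual finite set. We compute these in examples and find that they are too constrained to exist. Throughout, $f$ is a homotopy ring map lifting $\mu$, and $q=\mu(\A^1)$.

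\subsection{Characters}

We use the completion theorems in the following form.

\begin{thm}[\cite{atiyah_segal,carlsson}]\label{completion}
Let $G$ be a finite $\ell$-group. The rings $KU^0(BG)$, $KO^0(BG)$ and $\Sph^0(BG)$ are naturally isomorphic to $\Z\oplus(I\otimes\Z_\ell)$, where $I$ is the augmentation ideal of the complex representation ring, the real representation ring and the Burnside ring of $G$, respectively.
\end{thm}

Every ring in \eqref{chain} has $E_\infty$-maps to $KO$ and $KU$, through $K(\Q)\to KO\to KU$. So for a $G$-variety $X$ the class $f[X]$ determines a $\Z_\ell$-linear combination of real representations.

\begin{defn}
For $g\in G$, let $\varphi_g(X)\in\overline\Z_\ell$ be the value at $g$ of the character of $f[X]$. Here we fix an embedding $\overline\Q\subset\overline\Q_\ell$.
\end{defn}

By Lem.~\ref{classes}, $\varphi_g$ is additive and multiplicative, depends only on the action of $g$, and counts fixed points on finite $G$-sets. It equals $\mu(X)$ if $g$ acts trivially, and it is always congruent to $\mu(X)$ modulo the maximal ideal. For an irreducible character $\rho$, the multiplicity
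\begin{equation}\label{multiplicity}
\frac1{|G|}\sum_{g\in G}\varphi_g(X)\rho(g^{-1})
\end{equation}
lies in $\Z_\ell$, and lies in $2\Z_\ell$ if $\rho$ is quaternionic.

Suppose that $f$ is $E_\infty$ and that $g$ permutes the coordinates of $\A^m$ cyclically, with $m$ a power of $\ell$. Then
\begin{equation}\label{power}
\varphi_g(\A^m)=q.
\end{equation}
This follows from Lem.~\ref{classes}(4): the character of the total power operation at an $m$-cycle is the Adams operation $\psi^m$ \cite{atiyah}, which is the identity on $\pi_0KU=\Z$.

\begin{prop}\label{free}
Suppose that $f$ is $E_\infty$, and that $q^m\neq q$ for every power $m>1$ of $\ell$. If an $\ell$-group $G$ acts freely on an affine variety $X$, then $|G|$ divides $\mu(X)$.
\end{prop}

\begin{proof}
Let $g\in G$ have order $m>1$, and let it permute the coordinates of $\A^m$ cyclically. By descent, $(X\times\A^m)/\langle g\rangle$ is a vector bundle on $X/\langle g\rangle$, and so is trivial on the strata of a stratification. Over each stratum, $X\times\A^m$ is then equivariantly isomorphic to the same product with trivial action on $\A^m$. By \eqref{power}, $q\varphi_g(X)=q^m\varphi_g(X)$, so $\varphi_g(X)=0$. Now \eqref{multiplicity} with $\rho=1$ gives $\mu(X)/|G|\in\Z_\ell$.
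\end{proof}

\subsection{Counting Measures}

In characteristic $p$ there are enough free actions for this divisibility to determine $\mu$. As in \cite{ellenberg_larsen}, we treat finite extensions of $k$ first and affine varieties afterwards.

\begin{lem}\label{divisibility}
Let $\operatorname{char}k=p>0$ and $q\neq0$. Suppose that $|V|$ divides $\mu(X)$ whenever an elementary abelian $p$-group $V$ acts freely on an affine variety $X$. Then $k$ is finite and $\mu$ is a counting measure.
\end{lem}

\begin{proof}
Let $U$ be affine, and let $V\subset\mc O(U)$ be a finite additive subgroup whose nonzero elements are units. Then $V$ acts freely on $U\times\A^1$ by translation, so
\begin{equation}\label{translation}
|V|\ \text{ divides }\ q\,\mu(U).
\end{equation}
Taking $U=\Spec k$ shows that $k$ is finite.

Let $k_n/k$ have degree $n$, and put $e_n=\mu(\Spec k_n)$. Decomposing $k_m\otimes_kk_n$ gives $e_me_n=\gcd(m,n)\,e_{\operatorname{lcm}(m,n)}$. Hence $e_n\in\{0,n\}$, and the set of $n$ with $e_n=n$ is closed under divisors and least common multiples. It is finite, because $|k|^n$ divides $qe_n$ by \eqref{translation}. So it is the set of divisors of some $d$. Thus
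\[
\delta(X)=\mu(X)-\#X(k_d)
\]
vanishes on varieties of dimension $0$.

We show that $\delta=0$ by induction on dimension. It suffices to treat an integral affine $X$ of positive dimension. Then $\mc O(X)$ has arbitrarily large finite additive subgroups $V$. Choose one with $|V|>|k_d|$, and let $U\subset X$ be the dense affine open set where all its nonzero elements are invertible. A $k_d$-point of $U$ would embed $V$ in $k_d$, so there are none. By induction, $\delta(X)=\delta(U)=\mu(U)$. By \eqref{translation}, $q\delta(X)$ is divisible by arbitrarily large powers of $p$, and so $\delta(X)=0$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{rigidity}(1)]
Counting measures lift by \S\ref{counting}. Conversely, let $f$ be an $E_\infty$-lift of $\mu$.

Suppose $|q|\geq2$, and let $\ell$ be a prime invertible in $k$. The cyclic permutation representation $\A^\ell$ splits as $\A^1\times N$ with trivial action on $\A^1$. By \eqref{power}, $\varphi_g(N)=1$, and so $q^{\ell-1}=\mu(N)\equiv1\bmod\ell$. Thus a prime dividing $q$ cannot be invertible in $k$, and $k$ has positive characteristic. Prop.~\ref{free} and Lem.~\ref{divisibility} now apply.

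Suppose $q=-1$ and $\operatorname{char}k=p>0$. Then Prop.~\ref{free} applies with $\ell=2$. If $p=2$, the free action of $\F_2$ on $\A^1$ gives a contradiction. If $p$ is odd, let $X\subset\A^2$ be the complement of the $p+1$ lines through the origin defined over $\F_p$. It is affine, $GL_2(\F_p)$ acts freely on it, and $\mu(X)=(q-1)(q-p)=2(p+1)$. But $|GL_2(\F_p)|=p(p-1)^2(p+1)$ is divisible by $4(p+1)$, so a Sylow $2$-subgroup gives a contradiction.
\end{proof}

\subsection{The Spherical Targets}

For the rest of this section $\operatorname{char}k=p>0$, $q=1$, and $f$ is a radicially invariant homotopy ring map. Both remaining obstructions come from one universal homeomorphism. It is a geometric form of summing an additive character over two variables in the two possible orders.

For a variety $B$ and $h\in\mc O(B)$, define closed subschemes of $B\times\A^3$ by
\[
M_h:\ y^p-y=t(s^p-s)+sh,\qquad M'_h:\ v^p-v=s(u-u^p+h).
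\]
Let $(a,b)\in E=\F_p^2$ act on them by
\[
(s,t,y)\mapsto(s,\,t+b,\,y+a+bs),\qquad(s,u,v)\mapsto(s,\,u+b,\,v+a).
\]

\begin{lem}\label{fourier}
The formulas $t=u^p$, $y=v+us$ define an $E$-equivariant universal homeomorphism $M'_h\to M_h$.
\end{lem}

\begin{proof}
They define an equivariant self-map of $B\times\A^3$, which is an automorphism followed by Frobenius in one coordinate. Substitution gives
\[
y^p-y-t(s^p-s)-sh=v^p-v-s(u-u^p+h),
\]
so the preimage of $M_h$ is $M'_h$.
\end{proof}

Let $T$ be $\A^1$ with $\F_p$ acting by translation. The map $(x,y)\mapsto(x,y-x)$ is an equivariant isomorphism
\begin{equation}\label{idempotent}
T\times T\cong T\times\A^1,
\end{equation}
with trivial action on the last factor.

\begin{prop}\label{nosphere}
The target of $f$ cannot be spherical.
\end{prop}

\begin{proof}
We may assume that the target is $\Sph$. For a $p$-group $G$, counting $G$-fixed points extends by Thm.~\ref{completion} to a ring homomorphism $\Sph^0(BG)\to\Z_p$. Let $\Phi_G(X)$ be its value on $f[X]$. This is congruent to $\mu(X)$ modulo $p$, is unchanged by inflation along a surjection of groups, and vanishes on finite $G$-sets without fixed points.

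By \eqref{idempotent}, $\Phi_{\F_p}(T)$ is idempotent. It is $1$ modulo $p$, so it equals $1$. Hence $\Phi_E(T_a)=\Phi_E(T_b)=1$, where $T_a$ and $T_b$ are the inflations of $T$ along the two coordinates of $E$. We apply Lem.~\ref{fourier} with $B=\Spec k$ and $h=0$.

On the open part $N\subset M_0$ where $s\notin\F_p$ we can solve for $t$, leaving coordinates $(s,y)$. If $\alpha,\beta$ are the coordinates of $T_a,T_b$, then $y-\alpha-\beta s$ is invariant. So
\[
N\times T_a\times T_b\cong(\A^1-\F_p)\times\A^1\times T_a\times T_b,
\]
with trivial action on the first two factors, and $\Phi_E(N)=1-p$. The fiber of $M_0$ over a point $s\in\F_p$ is $\F_p\times T_b$, where $E$ has no fixed point on $\F_p$. Therefore $\Phi_E(M_0)=1-p$.

On the open part of $M'_0$ where $u\notin\F_p$ we can solve for $s$. This part is $(T_b-\F_p)\times T_a$, and contributes $(1-0)\cdot1$. Its complement is $E\times\A^1$, which contributes $0$. Therefore $\Phi_E(M'_0)=1\neq1-p$, contradicting radicial invariance.
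\end{proof}

\subsection{Characteristic Two}

Now let $p=2$, and let the target of $f$ be any ring in \eqref{chain}. For $h\in\mc O(B)$ let $Y_h\to B$ be the double cover $y^2+y=h$, with involution $z$. Define the \textbf{exponential sum}
\[
e(B,h)=\mu(Y_h)-\mu(B)\in\Z.
\]
It is additive over subtraction sequences in $B$. It is unchanged by adding a function $g^2+g$ to $h$, and by pulling back along a universal homeomorphism.

\begin{lem}\label{sums}
The following identities hold.
\begin{enumerate}
\item $\varphi_z(Y_h)=\mu(B)-e(B,h)$.
\item $e(B\times B',h+h')=e(B,h)\,e(B',h')$.
\item $e(B\times\A^1,h+tg)=e(\{g=0\},h)$, where $g\in\mc O(B)$ and $t$ is the coordinate on $\A^1$.
\end{enumerate}
\end{lem}

\begin{proof}
As before, \eqref{idempotent} gives $\varphi_z(T)=1$. Let $z$ act on $M_h$ and $M'_h$ as $(1,0)\in E$. The parts of $M_h$ where $s\notin\F_2$, $s=0$ and $s=1$ are
\[
B\times(\A^1-\F_2)\times T,\qquad B\times\A^1\times\F_2,\qquad\A^1\times Y_h,
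\]
with $z$ acting on the last factor of each. So $\varphi_z(M_h)=-\mu(B)+\varphi_z(Y_h)$. The locus $u^2+u=h$ in $B\times\A^1$ is a copy of $Y_h$ with trivial action. Over its complement $M'_h$ is a product with $T$, and over the locus itself it is a product with $\A^1\times\F_2$. So $\varphi_z(M'_h)=\mu(B)-\mu(Y_h)$. Lem.~\ref{fourier} gives (1).

Part (1) says that $\mu(Y_h)+\varphi_z(Y_h)=2\mu(B)$. The map $Y_h\times Y_{h'}\to Y_{h+h'}$, $(y,y')\mapsto y+y'$, is the double cover attached to $h$, and its involution is the diagonal one. Write $b,e$ for $\mu(B),e(B,h)$, and similarly $b',e'$. Then
\[
2\mu(Y_{h+h'})=(b+e)(b'+e')+(b-e)(b'-e')=2bb'+2ee',
\]
which is (2).

For (3), over the open set $U$ where $g\neq0$ we can solve for $t$. The cover is then isomorphic to $U\times\A^1$ and contributes $0$. The remaining part contributes $q\,e(\{g=0\},h)$, and $q=1$.
\end{proof}

Let $W\subset\A^1$ be defined by $w^2+w=1$. It is the base change of $\Spec\F_4$ to $k$.

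\begin{lem}\label{gauss}
We have $\mu(W)=2$ and $e(W\times\A^1,w+x^3)=\pm4$.
\end{lem}

\begin{proof}
Let $c\in\F_2$. Use Lem.~\ref{sums}(2) with coordinates $x$ and $x+s$, replace the term $xs^2$ by its square, and put $t=x^2$. This gives
\begin{align*}
e(\A^1,x^3+cx)^2&=e(\A^2,\,x^2s+xs^2+s^3+cs)\\
&=e(\A^2,\,t(s+s^4)+s^3+cs)\\
&=e(\{0,1\}\amalg W,\,s^3+cs),
\end{align*}
where the last step is Lem.~\ref{sums}(3).

If $X$ maps to $W$ then $X\times W\cong X\amalg X$. Hence $\mu(W)\in\{0,2\}$, and if $\mu(W)=0$ then $\mu$ vanishes on all varieties over $W$. In that case the displayed quantity equals $2$ for $c=1$, which is not the square of an integer. So $\mu(W)=2$.

It follows that $e(B,h)=\mu(B)$ whenever $h$ takes values in $\F_2$. Taking $c=0$ gives $e(\A^1,x^3)^2=4$. Likewise $e(W,w)^2=e(W\times W,w+w')=4$. Now apply Lem.~\ref{sums}(2).
\end{proof}

We finish with a version of Serre's example which is defined over $\F_2$.

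\begin{prop}\label{notwo}
There is no such $f$ when $p=2$.
\end{prop}

\begin{proof}
Let $Y$ be the base change to $k$ of the $\F_2$-variety with coordinate ring
\[
A=\F_4[x,y]/(y^2+y+x^3+w),\qquad\F_4=\F_2(w).
\]
For $\epsilon\in\F_2$ and $a,b\in\F_4$ with $b^2+b=a^3+\epsilon$, the formulas
\[
\gamma:\quad w\mapsto w+\epsilon,\qquad x\mapsto x+a,\qquad y\mapsto y+a^2x+b
\]
define an automorphism of $A$. There are $16$ of these. They fix $\F_2[x^4+x]$, over which the domain $A$ has rank $16$, so they form a group $G$. Let $G_0$ be the subgroup where $\epsilon=0$. It contains the involution $z:y\mapsto y+1$.

If $\epsilon=0$ and $a\neq0$, then $\gamma^2(y)=y+a^3$, so $\gamma^2=z$. Thus $G_0$ consists of $1$, $z$ and six elements of order $4$. If $\epsilon=1$, then $\gamma^2(x)=x+a+a^2$, and if moreover $a\in\F_2$, then $\gamma^2(y)=y+a+b+b^2=y+1$. So $G$ is a noncyclic $2$-group with a single involution, and is therefore the generalized quaternion group of order $16$. Let $\rho$ be the character of an embedding $G\subset SU(2)$. It is irreducible and quaternionic, has $\rho(z)=-2$, and vanishes on elements of order $4$.

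Give $W$ the trivial action. The difference of the two $w$-coordinates gives an equivariant isomorphism $Y\times W\cong Y\times G/G_0$. Since $\mu(W)=2$, it follows that $\varphi_g(Y)=0$ for $g\notin G_0$. Only $1$ and $z$ now contribute to \eqref{multiplicity}. By Lem.~\ref{sums}(1) and Lem.~\ref{gauss}, the multiplicity of $\rho$ in $f[Y]$ is
\[
\frac{2\mu(Y)-2\varphi_z(Y)}{16}=\frac{e(W\times\A^1,w+x^3)}{4}=\pm1.
\]
This does not lie in $2\Z_2$, a contradiction.
\end{proof}

Props.~\ref{nosphere} and \ref{notwo} prove Thm.~\ref{rigidity}(2). Since $\chi(\A^1)=1$, they also complete the proof of Thm.~\ref{euler}.

\section{Conjectures and Future Work}

Campbell proposed to obtain a map to $K(K(\Sph))$ by sending $X$ to the $K$-theory $K'(X)$ of its coherent sheaves. For this he conjectured that $K(X)=K'(X)$ is a compact or dualizable $K(\Sph)$-module when $X$ is smooth \cite[Conj.~6.3]{campbell}. The two conditions are equivalent, and they fail.

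\begin{prop}\label{notcompact}
If $X$ is a nonempty variety, then $K'(X)$ is not a compact $K(\Sph)$-module.
\end{prop}

\begin{proof}
Otherwise $N=K'(X)\wedge_{K(\Sph)}\Sph$ is a finite spectrum. The length at a generic point maps $\pi_0N=K'_0(X)$ onto $\Z$, so $N$ is rationally nontrivial. Its second Morava $K$-theory is then nonzero \cite[Thm.~2.11]{ravenel}. By Mitchell's theorem \cite{mitchell}, the second Morava $K$-theory of $K(\Z)$ vanishes. The same then holds for the $K(\Z)$-module $K'(X)$, and by the bar construction for $N$.
\end{proof}

The main question left open is whether Thm.~\ref{euler} holds with no invariance condition.

\begin{question}
In characteristic $p$, can $\chi$ have an $E_\infty$-lift to $\Sph$, or for $p=2$ to $K(\Q)$, which is not radicially invariant?
\end{question}

Our proofs do not exclude this, and the condition should not be expected to hold formally. Assuming a weak form of resolution of singularities, universally homeomorphic varieties can have different classes in $K_0(\Var)$ \cite{annala}. By the proof of Prop.~\ref{nosphere}, any lift of $\chi$ to a ring map into $\Sph$ would have to distinguish the two $E$-surfaces $M_0$ and $M'_0$.

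\end{document}
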